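\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Cx}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Teich}{\mathcal T}
\newcommand{\Lq}{\mathscr L}
\newcommand{\HWC}{\tilde{\boldsymbol\nabla}}
\newcommand{\dT}{\mathrm d_{\Teich}}
\newcommand{\dF}{\mathrm d^{F}_{\Teich}}
\newcommand{\Rec}{\mathcal R}
\newcommand{\g}{\mathfrak g}
\newcommand{\ta}{\mathsf t_a}
\newcommand{\Eu}{\mathsf E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

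\title{Invariant solutions and obstructions for the formal Hitchin-Witten connection in higher genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Andersen and Malusà reduced the search for a mapping class group invariant trivialisation of the formal Hitchin-Witten connection to a recursion. In genus $g\geq2$ they solved its first step for operators of order $0$. We solve all the steps, equivariantly, for the holonomy functions of simple closed curves, and more generally for smooth functions of the holonomies along an embedded graph. We then prove that an invariant trivialisation on all differential operators does not exist. It fails by the second step, for every subgroup of finite index, even if it is not required to be linear, continuous or local.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$ with a marked point $p$, and $\M$ the moduli space of irreducible flat $\SU(n)$-connections on $\Sigma\setminus p$ with holonomy $e^{2\pi i d/n}$ around $p$. The integers $n\geq2$ and $d$ are arbitrary, except that we leave out, as usual, the case $g=n=2$ with $d$ even. In Witten's quantisation of $\SL(n,\Cx)$-Chern-Simons theory at level $t=k+is$, with $k$ a positive integer, the states are sections of the $k$-th power of the pre-quantum line bundle $\Lq\to\M$~\cite{Wit91}. The quantisations attached to different points of the Teichmüller space $\Teich$ are compared by the Hitchin-Witten connection
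\begin{equation}\label{eq:HWC}
\HWC=\nabla^{\mathrm{Tr}}+\frac1{2t}\,b-\frac1{2\bar t}\,\bar b+\dT F\,.
\end{equation}
Here $F$ is the Ricci potential, and $b$, $\bar b$ are $1$-forms on $\Teich$ with values in second-order operators. The connection is projectively flat~\cite{AG14} and invariant under the mapping class group $\Gamma$ of $(\Sigma,p)$.

An observable which is independent of the complex structure should be a family of operators commuting with $\HWC$. For the compact group, this question was studied asymptotically by Andersen~\cite{And12}. Andersen and Malusà~\cite{AM} took it up for the complex group, with $k$ fixed and $s\to\infty$. They expand the commutator with $\HWC$ into a flat formal connection on $\mathrm D_k[[s^{-1}]]$, where $\mathrm D_k$ is the algebra of differential operators on $\Lq^k$. Write $\dF=\dT+[\dT F,\cdot\,]$, and let $D\colon\Teich\to\mathrm D_k$ satisfy $\dF D=0$. A series $\Rec(D)=\sum_l\Rec^{(l)}(D)s^{-l}$ with $\Rec^{(0)}(D)=D$ is parallel exactly when
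\begin{equation}\label{eq:rec}
\dF\Rec^{(l)}(D)=\frac1{2k}\sum_{j=1}^{l}(ik)^j\bigl[b-(-1)^j\bar b,\Rec^{(l-j)}(D)\bigr]\qquad(l\geq1)\,.
\end{equation}
We then call it a \emph{parallel extension} of $D$. A trivialisation assigns a parallel extension to every $D$, and it is \emph{invariant} if $\phi_*\Rec(D)=\Rec(\phi_*D)$ for $\phi\in\Gamma$. Parallel extensions always exist, as $\Teich$ is contractible, so the whole difficulty lies in the invariance.

In genus $1$ an invariant trivialisation is given in~\cite{AM}; see also~\cite{AM2}. For $g\geq2$, Theorem~3 of~\cite{AM} solves the step $l=1$ invariantly for the curve operators $\mathcal C_f$, which multiply by a function $f$. To our knowledge no further step has been solved, and the existence of an invariant trivialisation has remained open.

Our first result solves every step for the functions which motivate the problem, namely the traces $h_{\gamma,\rho}$ of the holonomy along a loop $\gamma$ in a representation $\rho$. For a finite graph $\Lambda$ embedded in $\Sigma\setminus p$, let $C^\infty_\Lambda$ be the algebra of functions $\Phi(f_1,\dots,f_r)$, where $\Phi$ is smooth and the $f_i$ are real or imaginary parts of holonomy functions of loops in $\Lambda$.

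\begin{Theorem}\label{thm:all}
There exist linear maps $\Rec_\Lambda$, depending only on the isotopy class of $\Lambda$, which send each $f\in C^\infty_\Lambda$ to a parallel extension of $\mathcal C_f$ and satisfy
\[
\phi_*\Rec_\Lambda(f)=\Rec_{\phi(\Lambda)}(\phi_*f)\qquad\text{for all }\phi\in\Gamma\,.
\]
The operator $\Rec^{(l)}_\Lambda(f)$ has order at most $l$. In particular, the curve operators of the functions $h_{\gamma,\rho}$, with $\gamma$ simple, have equivariant parallel extensions to all orders.
\end{Theorem}

The graph can be dispensed with when an invariant basis of graph functions is available.

\begin{Corollary}\label{cor:regular}
If $d=0$ and $n$ is $2$ or $3$, then~\eqref{eq:rec} has a linear invariant solution, to all orders, on the whole algebra generated by the holonomy functions.
\end{Corollary}

One would like to extend this to all differential operators. Our second result shows that this cannot be done. Let $\gamma_1,\gamma_2$ be disjoint simple closed curves whose union does not separate $\Sigma$, and let $T\in\Gamma$ be any non-zero power of the product of their right-handed Dehn twists.

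\begin{Theorem}\label{thm:no}
For every $k$ there is a $T$-invariant $D$, with $\dF D=0$, for which the steps $l=1,2$ of~\eqref{eq:rec} have no $T$-invariant solution. Hence the formal Hitchin-Witten connection has no trivialisation invariant under $\Gamma$, or under a subgroup of finite index, even modulo $s^{-3}$.
\end{Theorem}

Nothing is assumed here on the map $D\mapsto\Rec(D)$ or on the orders of its coefficients. For curve operators, the solutions envisaged in~\cite{AM} are differential in $f$ and have order $l$ at the $l$-th step. Within that class their first-order theorem is optimal.

\begin{Theorem}\label{thm:nocurve}
The steps $l=1,2$ have no $T$-equivariant solution, defined for all $f\in C^\infty(\M)$, such that $(f,\psi)\mapsto\Rec^{(l)}(\mathcal C_f)\psi$ is bi-differential and of order at most $l$ in $\psi$.
\end{Theorem}

The operators in Theorem~\ref{thm:all} are a formal version of Verlinde's loop operators~\cite{Ver}: one creates two marked points, carries one of them around $\gamma$, and fuses them again. Gaiotto and Teschner~\cite{GT} use such operators in their physical treatment of complex Chern-Simons theory. Our work consists in realising them in $\mathrm D_k[[s^{-1}]]$ and proving that they commute with~\eqref{eq:HWC}. For this we use the geometric Sugawara construction of~\cite{TUY,Las,BZF}. The obstruction comes from the second-order term of the connection, which turns out to be the variation of the Levi-Civita connection. We detect it at a point where Goldman's torus action~\cite{Gol,JW} is not locally free.

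We do not decide whether the first step alone can be solved invariantly for all $D$, nor whether Corollary~\ref{cor:regular} holds for the other values of $n$ and $d$.

\subsection*{Plan of the exposition}

Section~\ref{sec:setting} lists the facts about $\M$ that we use. Theorem~\ref{thm:all} and its corollary are proved in Section~\ref{sec:loops}. Section~\ref{sec:obstruction}, which is independent of it, contains the proofs of Theorems~\ref{thm:no} and~\ref{thm:nocurve}. The Appendix proves the lemma which controls solutions of arbitrarily high order.

\section{The moduli space and the Hitchin-Witten connection}\label{sec:setting}

We take for $\Teich$ the Teichmüller space of $(\Sigma,p)$, and write $X_\sigma$ for the curve given by $\sigma\in\Teich$. The connection~\eqref{eq:HWC} is pulled back from the Teichmüller space of $\Sigma$, and therefore so are its parallel sections.

The symplectic manifold $(\M,\omega)$ is connected and simply connected. Each $\phi\in\Gamma$ thus lifts to $\Lq$ and its connection, uniquely up to a constant, and acts on $\mathrm D_k$. Each $\sigma$ determines a Kähler manifold $\M_\sigma$, with complex structure $J$, metric $g$, inverse metric $\tilde g$ and Laplace operator $\Delta$ on $\Lq^k$. The family is holomorphic and rigid. This means that $-\dT\tilde g=\tilde G=G+\bar G$, where $G$ is a $(1,0)$-form on $\Teich$ whose values are holomorphic sections of $S^2T^{1,0}\M_\sigma$. With $\Delta_G=\nabla^2_G+\nabla_{\delta G}$ and $\lambda=2\gcd(n,d)$, one has $\dT\Delta=-\Delta_{\tilde G}$ and
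\[
b=\Delta_G+2\nabla_{G\cdot dF}-2\lambda\,\partial_\Teich F\,,\qquad
\bar b=\Delta_{\bar G}+2\nabla_{\bar G\cdot dF}-2\lambda\,\bar\partial_\Teich F\,.
\]
The potential $F$ is unique up to a function on $\Teich$. We denote by $\sigma_j(P)$ the principal symbol of an operator $P$ of order at most $j$.

We shall use the following standard facts.
\begin{enumerate}
\item[(M1)] The product $\Teich\times\M$ is the relative moduli space of stable bundles $E$ of rank $n$ and determinant $\mathcal O(dp)$, and $T^*_E\M_\sigma=H^0(X_\sigma,\ad E\otimes K)$. The slices $\Teich\times\{x\}$ are holomorphic. The pull-back of $\Lq$ is holomorphic with Chern connection $\nabla$, and locally over $\Teich$ the relative canonical bundle is $\Lq^{-\lambda}$~\cite{DN,Hit}.
\item[(M2)] On $\M_\sigma$, holomorphic functions are constant and holomorphic vector fields vanish~\cite{Hit,AG14}. Its complement in the projective moduli space has codimension at least $2$, so it contains compact curves.
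\item[(M3)] For $v$ of type $(1,0)$ and a positive integer $m$, Hitchin's operator
\[
H^{\mathrm{Hit}}_v=\nabla^{\mathrm{Tr}}_v+\frac1{4m+2\lambda}\,b(v)+v[F]
\]
preserves the local sections of $\Lq^m$ which are holomorphic along $\M$~\cite{Hit,And12,AG14}.
\item[(M4)] Holonomy functions generate the coordinate ring of the character variety~\cite{Pro}. Their differentials therefore span the complexified cotangent spaces of $\M$.
\end{enumerate}

\section{Solution of the recursion for holonomy functions}\label{sec:loops}

\subsection{Holomorphic operators at a complex level}

Put $\ell=2nm/\lambda$ and $\hbar=1/(\ell+n)$. Choose local holomorphic coordinates $(\sigma,x)$ on $\Teich\times\M$ and a local holomorphic frame $e$ of $\Lq$, and let $h=|e|^2$. The operators on $\Lq^m$ considered below have coefficients which are Laurent polynomials in $\hbar$. An identity between them which holds for all positive integers $m$ therefore holds with $m$ an indeterminate. We substitute
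\[
4m+2\lambda=2t\,,\qquad\text{that is,}\qquad\hbar=\frac{\lambda}{nt}\,,
\]
so that $\Cx[[\hbar]]=\Cx[[s^{-1}]]$.

An operator on $\Lq^m$ now acts on smooth sections of $\Lq^k$: we write a section as $u\,h^{m-k}e^k$ and apply the local expression of the operator to $u$. This replaces $\nabla$ on $\Lq^m$ by $\nabla$ on $\Lq^k$, so it does not depend on the frame. The same device underlies Karabegov's star products~\cite{Kar}.

\begin{Lemma}\label{lem:level}
\textup{(i)} For $v$ of type $(1,0)$, the operator $H^{\mathrm{Hit}}_v$ acts as $\HWC_v$. The operator $\HWC_{\bar v}$ acts on $u$ through anti-holomorphic derivatives only, with coefficients anti-holomorphic in $x$.

\textup{(ii)} Let $P=\sum_{j\geq0}\hbar^jP_j$ act on $\Lq^k$ over $\M_\sigma$, where $P_j$ has order at most $j$ and involves only $(1,0)$-derivatives. If $P$ commutes with the maps $u\mapsto\partial u/\partial\bar x_i$, then
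\[
\sigma_{j+1}(P_{j+1})=\frac{2n}{\lambda(j+1)}\;\tilde g\cdot\bar\partial\sigma_j(P_j)\,.
\]
\end{Lemma}

\begin{proof}
The first claim is a comparison of (M3) with~\eqref{eq:HWC}. Since $-2\bar t=4(m-k)+2\lambda$, the operator $\HWC_{\bar v}$ acts on $u$ as the complex conjugate of $H_v^{\mathrm{Hit}}$ at level $m-k$, the level being treated as real. So the second claim follows from (M3).

In the frame $e^k$, the map in (ii) is $\bar\partial_i-(m-k)\bar\partial_i\log h$, and $m-k$ equals $\lambda/(2n\hbar)$ plus a constant. The formula expresses the vanishing of the symbol of order $j$ of the coefficient of $\hbar^j$ in the commutator.
\end{proof}

\subsection{Heat operators with two marked points}

The construction in this subsection follows~\cite{TUY,Las,BZF}. We give the details because we need its dependence on the level and its behaviour when the two points collide.

Fix an irreducible representation $\rho$ of $\g=\mathfrak{sl}(n,\Cx)$ on $V$. Let $\ta$ be a basis of $\g$, orthonormal for the trace form, and $c_\rho$ the scalar by which $\sum\ta^2$ acts. Superscripts $(1)$ and $(2)$ indicate the actions on the factors of $V\otimes V^*$.

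Let $S\subset\Teich$ be a small ball, with a holomorphic family of coordinates $\zeta$ at $p$. Let $\B\to S$ be the space of triples $(\sigma,\dot z,\dot w)$, where $\dot z,\dot w$ are non-zero tangent vectors at points $z,w\in X_\sigma\setminus p$, and let $\B^*$ be the part where $z\neq w$. The centre of $\SL(n,\Cx)$ acts trivially on $V\otimes V^*$. Hence the spaces $\rho(E)_z\otimes\rho(E)_w^*$ form a holomorphic bundle $\mathcal W$ on $\B\times\M$. Along $z=w$ there are the maps $\id\colon\mathcal O\to\mathcal W$ and $\tr\colon\mathcal W\to\mathcal O$.

We recall the uniformisation theorem (\cite{BL}; see~\cite{Las} for families). Let $A_\sigma$ be the ring of regular functions on $X_\sigma\setminus p$, and $\mathcal Q$ the ind-variety of lattices of degree $d$ in $\Cx((\zeta))^n$. Gluing a lattice to the trivial bundle on $X_\sigma\setminus p$ defines a map $\varpi$ from an open part of $S\times\mathcal Q$ onto $S\times\M$. It has local sections, and its fibres are the orbits of the integral ind-group $\SL(n,A_\sigma)$. The bundle $\varpi^*\Lq^m$ is the line bundle of level $\ell$ on $\mathcal Q$. The central extension of $\g((\zeta))$ by the cocycle $(a,a')\mapsto\Res\tr(a'\,da)$ acts on its local sections by first-order operators. We write this as a right action, so that the centre acts by $\ell$. Local holomorphic sections of $\Lq^m\otimes\mathcal W$ then correspond to $V\otimes V^*$-valued sections $\Psi$ satisfying the Ward identity
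\begin{equation}\label{eq:ward}
\Psi a=\bigl(a(z)^{(1)}+a(w)^{(2)}\bigr)\Psi\qquad\text{for }a\in\g\otimes A_\sigma\,.
\end{equation}

Let $\Pi(\eta,\eta')\,d\eta\,d\eta'$ be a holomorphic family of symmetric bidifferentials on $X_\sigma$, whose only singularity is $(\eta-\eta')^{-2}$ on the diagonal. Expand it at $p$ for $|\eta|>|\eta'|$. For $\xi=\xi(\zeta)\partial_\zeta$ set
\begin{gather*}
\ta(\eta)=\sum_j(\ta\otimes\zeta^j)\,\eta^{-j-1}\,,\qquad
\mathsf Q(\eta,\eta')=\sum_a\ta(\eta)\ta(\eta')-\ell\dim\g\;\Pi(\eta,\eta')\,,\\
\mathsf S(\xi)=\frac\hbar2\Res_{\eta=0}\xi(\eta)\,\mathsf Q(\eta,\eta)\,d\eta\,.
\end{gather*}
The series $\mathsf Q$ is symmetric, and equals the normally ordered product up to a scalar power series. In the latter the higher mode acts last. On any subscheme of $\mathcal Q$ of finite type the modes with $j\gg0$ act as zero, so the sum defining $\Psi\mathsf S(\xi)$ is finite there. Up to a scalar, $\mathsf S(\xi)$ is the Sugawara operator, and it satisfies the usual relations~\cite{TUY}
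\begin{equation}\label{eq:sug}
[\mathsf S(\xi),a]=-\xi(a)\,,\qquad[\mathsf S(\xi),\mathsf S(\xi')]=-\mathsf S([\xi,\xi'])+\text{scalar}\,.
\end{equation}

Let $\theta$ be a holomorphic vector field on the family of punctured curves, meromorphic along $p$, which projects to a vector field $v$ on $S$. Near $p$ we write $\theta=v+\xi$. We call $\theta$ vertical if $v=0$. It induces a vector field $\theta_\B$ on $\B$, tangent to the locus $z=w$. By Riemann-Roch these span the tangent spaces of $\B^*$, and the vertical ones span those of the fibres over $S$. Define
\[
H_\theta\Psi=\theta_\B\Psi+\Psi\,\mathsf S(\xi)\,,
\]
where the derivative is taken at a fixed point of $\mathcal Q$. We write $H^0_\theta$ when $\rho$ is trivial.

\begin{Proposition}\label{prop:heat}
The $H_\theta$ are holomorphic differential operators on $\Lq^m\otimes\mathcal W$ over the whole of $\B\times\M$, with the following properties.
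\begin{enumerate}
\item[\textup{(a)}] Locally, $\hbar(H_\theta-\theta_\B)$ is a polynomial of total degree at most $2$ in $\hbar$ and the $\hbar\,\partial/\partial x_i$.
\item[\textup{(b)}] $[H_\theta,H_{\theta'}]-H_{[\theta,\theta']}$ is a function on $S$, independent of $\rho$.
\item[\textup{(c)}] Along $z=w$, the maps $\id$ and $\tr$ intertwine $H_\theta$ and $H^0_\theta$.
\item[\textup{(d)}] Let $z\ne w$. At each point of $\mathcal Q$, the series $\alpha_a=\Psi\ta(\eta)\,d\eta$ is a meromorphic form on $X_\sigma$. Away from $p$ it has only simple poles at $z$ and $w$, with residues $-\ta^{(1)}\Psi$ and $-\ta^{(2)}\Psi$. If $v(\sigma)=0$, then over $\sigma$
\begin{equation}\label{eq:KZ}
\begin{split}
H_\theta\Psi={}&\theta_\B\Psi-\frac{\hbar c_\rho}2\bigl(\xi'(z)+\xi'(w)\bigr)\Psi\\
&+\hbar\,\xi(z)\sum_a\ta^{(1)}\alpha_a^{\mathrm{reg}}(z)+\hbar\,\xi(w)\sum_a\ta^{(2)}\alpha_a^{\mathrm{reg}}(w)\,.
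\end{split}
\end{equation}
Here $\theta=\xi(\eta)\partial_\eta$ in local coordinates at $z$ and $w$, and $\mathrm{reg}$ removes the pole at the point in question.
\end{enumerate}
\end{Proposition}

\begin{proof}
Write the right-hand side of~\eqref{eq:ward} as $\rho(a)\Psi$, with $a$ depending holomorphically on $\sigma$. Apply $\theta_\B$ to the identity, and use it again for $\theta(a)$. This gives
\[
(\theta_\B\Psi)a-\rho(a)\theta_\B\Psi=\Psi\,\xi(a)\,.
\]
By~\eqref{eq:sug}, the same expression for $\Psi\mathsf S(\xi)$ equals $-\Psi\,\xi(a)$. So $H_\theta$ preserves~\eqref{eq:ward}.

Let $\Psi$ be the pull-back of a section with local components $u$. By the Leibniz rule, each mode and each derivative at a fixed point of $\mathcal Q$ does one of three things: it differentiates $u$, it produces a factor $\ell$ from the frame $\varpi^*e^m$, or it differentiates a coefficient independent of $\ell$. Restricting to a local section of $\varpi$ and using $\hbar\ell=1-n\hbar$ gives (a). Part (b) follows from~\eqref{eq:sug}. Part (c) holds because $\id$ and $\tr$ are constant maps on $\mathcal Q$.

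For (d), recall the following form of Serre duality. If a Laurent form $\alpha$ at $p$ satisfies $\Res_pf\alpha=f(z)c_1+f(w)c_2$ for all $f\in A_\sigma$, then it extends to $X_\sigma\setminus p$ with only simple poles at $z,w$, of residues $-c_1,-c_2$. With~\eqref{eq:ward} this gives the claim on $\alpha_a$.

Apply the same argument to the first variable of $\Psi\mathsf Q(\eta,\eta')$. The term $\Pi$ pairs to zero with $A_\sigma$ by the residue theorem. By symmetry, $\Psi\mathsf Q$ lies in $H^0(K(z+w+jp))^{\otimes2}\otimes V\otimes V^*$ for some $j$. Its residue at $\eta=z$ is
\[
-\sum_a\ta^{(1)}\alpha_a(\eta')=\frac{c_\rho\Psi}{\eta'-z}-\sum_a\ta^{(1)}\alpha^{\mathrm{reg}}_a(\eta')\,.
\]
Using the symmetry once more, its restriction to the diagonal is a quadratic differential with polar part
\[
\frac{c_\rho\Psi}{(\eta-z)^2}-\frac{2}{\eta-z}\sum_a\ta^{(1)}\alpha_a^{\mathrm{reg}}(z)
\]
at $z$, and similarly at $w$. The residue theorem for its product with $\theta$ gives~\eqref{eq:KZ}.
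\end{proof}

By~\eqref{eq:KZ}, the value of $H_\theta$ at a point of $\B^*$ depends only on that of $\theta_\B$. We may thus define a connection $\mathbb D$ over $\B^*$, acting on smooth sections of $\Lq^k\otimes\mathcal W$ with Laurent series in $\hbar$ as coefficients. Its $(1,0)$-part is $H$. Its $(0,1)$-part is that of $\HWC$, pulled back from $S$ and acting componentwise in holomorphic frames of $\mathcal W$. For trivial $\rho$, formula~\eqref{eq:KZ} shows that it is the pull-back of a connection $\mathbb D^0$ on $S$. We denote the $(1,0)$-part of the latter by $H^0_v$.

\begin{Lemma}\label{lem:flat}
The curvature of $\mathbb D$ vanishes whenever one of its arguments is vertical.
\end{Lemma}

\begin{proof}
For vertical $\theta$, the function in (b) is zero when $\rho$ is trivial, and hence always. Such an $H_\theta$ is holomorphic and does not differentiate in $\sigma$, so it commutes with the $(0,1)$-part by Lemma~\ref{lem:level}(i). Finally, in holomorphic coordinates on $\B^*$ adapted to the fibration, the vertical anti-holomorphic derivatives commute with both parts.
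\end{proof}

\subsection{The classical limit}

\begin{Lemma}\label{lem:classical}
In the vertical directions $\mathbb D=\nabla^{\mathrm{flat}}+\hbar\,\mathsf a$. Here $\nabla^{\mathrm{flat}}$ is induced on $\mathcal W$, at each point of $\M$, by the flat unitary connection which that point represents. The form $\mathsf a$ is independent of $\hbar$, and its values are operators of order at most $1$ in $\nabla^{1,0}$.
\end{Lemma}

This rests on a known correspondence between the Quillen and the Narasimhan-Seshadri connections~\cite{ZT,BH}. We include an argument valid for all $d$.

\begin{proof}
At a point $y\in\mathcal Q$, the action of $a\in\g((\zeta))$ differs from the pulled-back covariant derivative by a scalar:
\[
\Psi a=\nabla_a\Psi+\ell\Res\tr(a\mu)\,\Psi\,.
\]
This scalar vanishes for $a\in\g\otimes A_\sigma$, so $\mu$ is a $\g$-valued regular $1$-form on $X_\sigma\setminus p$. Substitute in~\eqref{eq:KZ} and use $\hbar\ell=1-n\hbar$. This gives the statement with $d+\mu$ in place of the flat unitary connection. It remains to identify the two.

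Let $\mathsf g$ be a matrix whose columns span the lattice $y$. The elements
\[
\mathsf g a\mathsf g^{-1}+\Res\tr(a\,\mathsf g^{-1}d\mathsf g)\,,\qquad a\in\g[[\zeta]]\,,
\]
form a perfect subalgebra of the central extension. It fixes $y$, so it acts trivially on the fibre at $y$. Hence the trace-free part of $\mathsf g^{-1}\mu\mathsf g+\mathsf g^{-1}d\mathsf g$ is regular, that is, $d+\mu$ is projectively regular at $p$. The same is true of the unitary connection. Their difference therefore lies in $H^0(\ad E\otimes K)$, and defines a smooth $(1,0)$-form $\beta$ on $\M_\sigma$.

We claim that $\bar\partial\beta$ is a constant multiple of $\omega$. Replacing $\nabla$ by the connection for which $e$ is parallel gives a local holomorphic family $\mu_e$. The map $\g((\zeta))\to H^1(\ad E)$ induced by $\varpi$ is the \v Cech map, up to sign. So, by Serre duality, $\mu-\mu_e$ is a constant multiple of $\partial\log h$, and its $\bar\partial$ is a constant multiple of $\omega$. On the other hand, in the direction of a harmonic $(0,1)$-form $Y$ the unitary connection varies by $Y-Y^*$. The anti-linear part of this is $-Y^*$, whose Serre pairing with $Y'$ is a constant multiple of the $L^2$ product of $Y'$ and $Y$. This proves the claim.

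Integration over a compact curve shows that the constant is zero, so $\beta$ is holomorphic. For $j\geq2$ and $\nu\in H^1(X_\sigma,K^{1-j})$, the linear function $\varphi\mapsto\langle\nu,\tr(\beta^{j-1}\varphi)\rangle$ on $T^*\M_\sigma$ is a holomorphic vector field, and so it vanishes. Taking $\varphi=\beta$ shows that $\beta$ is everywhere nilpotent. A generic stable bundle has no non-zero nilpotent Higgs field~\cite{Lau}, so $\beta=0$.
\end{proof}

\subsection{The loop operators}

Call an immersion $\gamma\colon\R/\mathbb Z\to X_\sigma\setminus p$ \emph{admissible} if $\gamma(\tau)\neq\gamma(0)$ for $\tau\neq0$. Every free homotopy class contains one. It defines the vertical path $\tau\mapsto(\sigma,\gamma'(\tau),\gamma'(0))$ in $\B^*$, for $0<\tau<1$. Work on an open set of $\M$ with a section of $\varpi$, which identifies $\mathcal W$ with $V\otimes V^*$.

Let $U_\epsilon$ be the parallel transport of $\mathbb D$ from $\epsilon$ to $1-\epsilon$. By Lemma~\ref{lem:classical} it exists as a series of iterated integrals, whose coefficient of $\hbar^j$ has order at most $j$ in $\nabla^{1,0}$. It commutes with the maps $\partial/\partial\bar x_i$ of Lemma~\ref{lem:level}.

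\begin{Proposition}\label{prop:loop}
The limit
\[
W_{\gamma,\rho}=\lim_{\epsilon\to0}\,\tr\circ\,U_\epsilon\circ\id
\]
exists coefficientwise and defines an element of $\mathrm D_k[[\hbar]]$ with constant term $h_{\gamma,\rho}$. It is parallel for $\mathbb D^0$ along any smooth family $(\sigma_r,\gamma_r)$ of admissible loops.
\end{Proposition}

\begin{proof}
Remove the poles of $\alpha_a$ at $z$ and $w$ by adding normalised differentials of the third kind whose other pole is at $p$. The result lies in a fixed finite-dimensional space of forms, and its expansion at $p$ is holomorphic on all of $\B$. Hence $\alpha_a^{\mathrm{reg}}(z)+\ta^{(2)}\Psi/(z-w)$ is holomorphic across $z=w$. Put $\Omega=\sum_a\ta^{(1)}\ta^{(2)}$. By~\eqref{eq:KZ}, on both sides of $\tau=0$ we have
\[
\mathbb D_\tau=\partial_\tau-\hbar\,\Omega/\tau+(\text{smooth in }\tau)\,.
\]

Write $U_\epsilon=\epsilon^{\hbar\Omega}U'_\epsilon\,\epsilon^{-\hbar\Omega}$. The poles cancel in the differential equation for $U'_\epsilon$. At each order in $\hbar$, its coefficients are bounded by a power of $|\log\epsilon|$, which is integrable. So $U'_\epsilon$ converges, locally uniformly with all derivatives in $x$ and in parameters, and the coefficients of $U_\epsilon$ grow at most like powers of $|\log\epsilon|$. Since $\Omega\circ\id=-c_\rho\id$ and $\tr\circ\,\Omega=-c_\rho\tr$, we have $\tr U_\epsilon\id=\tr U'_\epsilon\id$, and the limit exists. Another section of $\varpi$ changes $\id$ and $\tr$ by $O(\epsilon)$, so the limit is globally defined. Its constant term is given by Lemma~\ref{lem:classical}.

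For a family, write $\mathbb D_r=\partial_r+\Theta(\tau,r)$ and $\mathbb D^0_r=\partial_r+\Theta^0(r)$. Lemma~\ref{lem:flat} gives
\begin{equation}\label{eq:transport}
\partial_rU_\epsilon+\Theta(-\epsilon,r)\,U_\epsilon-U_\epsilon\,\Theta(\epsilon,r)=0\,.
\end{equation}
We claim that $\Theta$ is smooth at $\tau=0$, and that there $\id$ and $\tr$ intertwine it with $\Theta^0$. This is clear for the $(0,1)$-part. For the $(1,0)$-part, use a holomorphic fibre coordinate near $w=\gamma_r(0)$ and put $z=\gamma_r(\tau)$. Choose $\theta$ projecting to the velocity of $\sigma_r$, with fibre component $\xi$ satisfying
\[
\xi(w)=\partial_rw\,,\qquad\frac{\xi(z)-\xi(w)}{z-w}=\frac{\partial_r(z-w)}{z-w}\,.
\]
These linear conditions remain smooth and independent at $\tau=0$, so $\theta$ can be chosen smoothly in $(\tau,r)$. At $\tau=0$ the second one reads $\xi'(w)=\partial_r\gamma_r'(0)/\gamma_r'(0)$. Thus the $(1,0)$-part of $\partial_r$ differs from $\theta_\B$ by a combination of $\dot z\partial_{\dot z}$ and $\dot w\partial_{\dot w}$, with smooth coefficients vanishing at $\tau=0$. Along these two fields the connection form is the constant $-\hbar c_\rho/2$, by~\eqref{eq:KZ}. The claim now follows from the regularity of $H_\theta$ and Proposition~\ref{prop:heat}(c).

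Compose~\eqref{eq:transport} with $\tr$ and $\id$, and replace $\Theta(\pm\epsilon,r)$ by $\Theta(0,r)$. At each order the error is bounded by $\epsilon$ times a power of $|\log\epsilon|$. In the limit we obtain $\partial_rW+[\Theta^0,W]=0$.
\end{proof}

Taking $\sigma_r$ constant shows that $W_{\gamma,\rho}$ is unchanged by ambient isotopies. So an admissible loop in $\Sigma\setminus p$ defines a section $W_{\gamma,\rho}$ over all of $\Teich$. The vertical connection~\eqref{eq:KZ} involves neither $\zeta$ nor $\Pi$, and is natural under isomorphisms of pointed curves. Therefore
\begin{equation}\label{eq:equiv}
\phi_*W_{\gamma,\rho}=W_{\phi(\gamma),\rho}\,.
\end{equation}

It remains to compare $\mathbb D^0$ with $\HWC$. The next lemma is a form of Laszlo's theorem~\cite{Las}. The loop operators give a short proof which covers all our cases.

\begin{Lemma}\label{lem:laszlo}
The difference $H^0_v-H^{\mathrm{Hit}}_v$ is a constant on each $\M_\sigma$. Hence $W_{\gamma,\rho}$ commutes with $\HWC$.
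\end{Lemma}

\begin{proof}
The difference is a holomorphic operator $P$ on $\M_\sigma$. By Proposition~\ref{prop:heat}(a), its action on $\Lq^k$ has the form $\hbar P=P_0+\hbar P_1+\hbar^2P_2$, with $P_j$ of order at most $j$. Write $W_{\gamma,\rho}=f+\hbar W_1+\cdots$. The constant term of the identity $[\HWC_v+P,W_{\gamma,\rho}]=0$ is
\[
\sigma_1(P_1)f-\sigma_1(W_1)P_0=0\,.
\]
By Lemma~\ref{lem:level}(ii), applied to both series, this says that $P_0$ Poisson commutes with $f=h_{\gamma,\rho}$. By (M4), $P_0$ is constant. The same lemma then gives $\sigma_1(P_1)=0$ and $\sigma_2(P_2)=0$. So $P$ has order at most $1$, and it is constant by (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Expanded in $s^{-1}$, the series $W_{\gamma,\rho}$ is a parallel extension of $h_{\gamma,\rho}$ with the required orders. Since $\bar h_{\gamma,\rho}=h_{\gamma,\rho^*}$, linear combinations give such extensions of its real and imaginary parts.

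Let $W=(W_1,\dots,W_r)$ be such extensions of real functions $f=(f_1,\dots,f_r)$, and let $\xi\in\R^r$. Solving $\partial_\tau Y=(\xi\cdot W)Y$ with $Y(0)=1$, order by order, gives
\[
Y(1)=e^{\xi\cdot f}\sum_ls^{-l}\sum_\alpha\xi^\alpha P_{l,\alpha}\,,
\]
where the inner sums are finite and $P_{l,\alpha}$ has order at most $l$. The covariant derivative of $Y$ solves the same equation with initial value $0$, so it vanishes. Define $\Phi(W)$ by replacing $e^{\xi\cdot f}\xi^\alpha$ with $(\partial^\alpha\Phi)(f)$. Each coefficient of its covariant derivative is a finite sum $\sum(\partial^\alpha\Phi)(f)Q_\alpha$, with $Q_\alpha$ independent of $\Phi$. It vanishes for all exponentials, so every $Q_\alpha$ is zero. Thus $\Phi(W)$ is a parallel extension of $\Phi(f)$.

Choose one graph $\Lambda$ in each $\Gamma$-orbit, and a linear basis of $C^\infty_\Lambda$. Write each basis element as $\Phi(f)$, using admissible loops in a regular neighbourhood of $\Lambda$, and send it to $\Phi(W)$. By~\eqref{eq:equiv}, the resulting linear map is invariant under the mapping classes which fix that neighbourhood pointwise. These have finite index in the stabiliser of $\Lambda$, because a ribbon graph has finitely many automorphisms. Average over the cosets to define $\Rec_\Lambda$, and transport it by $\Gamma$ along the orbit.
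\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
The algebra has a basis $f_w$, permuted by $\Gamma$ and indexed by the isotopy classes of certain graphs $w\subset\Sigma$. For $n=2$ these are the multicurves~\cite{CM}. For $n=3$ they are the non-elliptic webs, which form a basis of the coordinate ring of the character scheme by~\cite{Sik,SW}. That scheme is reduced and irreducible~\cite{Sim}, so $\M$ is Zariski dense in it.

Placing $p$ in the complement of $w$ gives graphs $\Lambda\subset\Sigma\setminus p$ with $f_w\in C^\infty_\Lambda$. They form finitely many orbits under the point-pushing subgroup. Since $d=0$, this subgroup acts trivially on $\M$ and on parallel sections, so $\Rec_\Lambda(f_w)$ depends only on the orbit. Define $\Rec(\mathcal C_{f_w})$ as the average over these orbits, and extend linearly.
\end{proof}

\section{The obstruction at the second step}\label{sec:obstruction}

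\subsection{The connection up to second order}

We identify the difference $S$ of two torsion-free symplectic connections with a cubic symbol, whose value on the covector $\omega(Y,\cdot)$ is $\omega(S_YY,Y)$. The bracket $\{\cdot,\cdot\}$ of symbols is the one induced by the commutator. Put $a=-\frac i2\Delta$, as in the genus $1$ solution of~\cite{AM}.

\begin{Lemma}\label{lem:gauge}
One has
\[
e^{-a/s}e^{F}\,\HWC\,e^{-F}e^{a/s}=\dT+\nu s^{-1}+\kappa s^{-2}+O(s^{-3})\,,
\]
where $\nu$ has order $0$ and $\kappa$ has order at most $3$. Moreover $\sigma_3(\kappa)=c_0\,\dT\nabla^{\mathrm{LC}}$, where $\nabla^{\mathrm{LC}}$ is the Levi-Civita connection and $c_0$ is a non-zero constant.
\end{Lemma}

\begin{proof}
The operator $e^F(b+\bar b)e^{-F}$ is $\Delta_{\tilde G}$ plus a function. So conjugation by $e^F$ gives $\dT+(\nu-\dT a)s^{-1}+\cdots$, where the next coefficient has order at most $2$. The second conjugation then gives $\kappa=\frac12[a,\dT a]=\frac18[\Delta,\Delta_{\tilde G}]$, modulo operators of order $2$.

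Let $\dot g=g\cdot\tilde G\cdot g$ be the variation of the metric and $\dot\nabla$ that of $\nabla^{\mathrm{LC}}$. The tensor $\dot g$ has no $(1,1)$-part. By rigidity its $(0,2)$-part is annihilated by $\nabla^{0,1}$, and its $(2,0)$-part by $\nabla^{1,0}$. It follows that $(\nabla_Y\dot g)(Y,JY)=-(\nabla_{JY}\dot g)(Y,Y)$, and hence
\[
2g(\dot\nabla_YY,JY)=2(\nabla_Y\dot g)(Y,JY)-(\nabla_{JY}\dot g)(Y,Y)=-3(\nabla_{JY}\dot g)(Y,Y)\,.
\]
On the covector $g(JY,\cdot)$, the symbol of $[\Delta,\Delta_{\tilde G}]$ equals
\[
2(\nabla_{JY}\dot g)(JY,JY)=-2(\nabla_{JY}\dot g)(Y,Y)\,.\qedhere
\]
\end{proof}

These conjugations are $\Gamma$-equivariant, and we work in the new gauge from now on. A solution of the first two steps is then a series $D+P_1s^{-1}+P_2s^{-2}$ with
\[
\dT D=0\,,\qquad\dT P_1=-[\nu,D]\,,\qquad\dT P_2=-[\kappa,D]-[\nu,P_1]\,.
\]
Fix $\sigma_0\in\Teich$ and a path from $\sigma_0$ to $T\sigma_0$. Let $U_1$ and $U_2$ be the integrals of $\nu$ and $\kappa$ along it, and put $N=T_*-1$. Then $U_1$ is a function and $\sigma_3(U_2)=c_0N\nabla^{\mathrm{LC}}$, the connection being that of $\sigma_0$. If the solution is $T$-invariant, its values at $\sigma_0$ satisfy
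\begin{equation}\label{eq:cocycle}
NP_1=-[U_1,D]\,,\qquad NP_2=-[U_2,D]-\int[\nu,P_1(\sigma)]\,.
\end{equation}

\subsection{A local model for the Dehn twists}

Describe points of $\M$ by irreducible tuples $(A_j,B_j)_{j\leq g}$ with $\prod[A_j,B_j]=e^{2\pi id/n}$, where $A_1,A_2$ are the holonomies along $\gamma_1,\gamma_2$. Let $\mathcal U$ be the open set where both have simple spectrum. Conjugating $A_j$ into the fundamental alcove identifies its centraliser with the diagonal torus. Right multiplication of $B_1,B_2$ by these centralisers is an action on $\mathcal U$ of a torus $\mathbb T$ of dimension $2(n-1)$.

This action is Hamiltonian, and its moment map is a constant multiple of $(\log A_1,\log A_2)$~\cite{Gol}. The Dehn twists act by $B_j\mapsto B_jA_j^{\pm1}$, with the same sign for both. Hence
\begin{equation}\label{eq:twist}
T(x)=\exp(I(x))\,x\,,
\end{equation}
where $I\colon\mathcal U\to\operatorname{Lie}\mathbb T$ is a moment map with respect to a definite inner product. The Lie algebra acts on $\Lq$, with the integral lattice acting by locally constant factors. So $\mathbb T$ acts on differential operators, and this action commutes with $T_*$. We denote averages over $\mathbb T$ by $\av{\cdot}$.

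\begin{Lemma}\label{lem:model}
The action is free on a dense set. There are a point $x_0\in\mathcal U$ and coordinates $(\vartheta,y,z_0,z)\in\R^e\times\R^e\times Z_0\times Z$ centred at $x_0$, with $e\geq1$ and $Z\neq0$, such that the following hold.
\begin{enumerate}
\item[\textup{(a)}] $\omega$ is the sum of constant symplectic forms on $\R^{2e}$, $Z_0$ and $Z$.
\item[\textup{(b)}] $\operatorname{Lie}\mathbb T$ is spanned by the $\partial_{\vartheta_i}$ and by a linear vector field $L$ on $Z$, which generates a circle action fixing only $0$.
\item[\textup{(c)}] $T$ is the composition of a fixed element of $\mathbb T$ with
\[
T_0(\vartheta,y,z_0,z)=\bigl(\vartheta+y,\,y,\,z_0,\,e^{q(z)L}z\bigr)\,,
\]
where $q$ is a non-zero multiple of the quadratic Hamiltonian of $L$.
\item[\textup{(d)}] The fields $\partial_{y_i}$ and $\Xi=qL$, and the Euler field $\Eu$ of $Z$, extend $\mathbb T$-invariantly to a neighbourhood of $\mathbb Tx_0$.
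\end{enumerate}
\end{Lemma}

\begin{proof}
Let $\mathsf s\in\SU(n)$ be a scalar multiple of the cyclic shift. Choose a diagonal $\mathsf c$ with $[\mathsf c,\mathsf s]=e^{2\pi id/n}$, and a generic diagonal $\mathsf x$. Consider the two points of $\mathcal U$ with
\[
(A_1,B_1,A_2,B_2)=(\mathsf s,\mathsf c^{-1},\mathsf x,1)\qquad\text{and}\qquad(\mathsf x,\mathsf s,\mathsf x^{-1}\mathsf c,\mathsf s)\,,
\]
and all other holonomies trivial. At the first, the pair $(A_1,A_2)$ is irreducible. By analyticity this holds on a dense set, and there the action is free.

At the second, conjugation by a diagonal matrix fixes $A_1,A_2$ and multiplies $B_1,B_2$ by a diagonal matrix. So the stabiliser has positive dimension $r$. The weights of its identity component on the slice span an $r$-dimensional space, because the action is generically free. Take $r-1$ independent weights, and a small vector with non-zero components in exactly those weight spaces. This gives a point $x_0$ whose stabiliser $\mathbb S$ has a one-dimensional Lie algebra $\mathfrak s=\R L$.

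By the normal form for Hamiltonian actions~\cite{GS}, a neighbourhood of the orbit is modelled on $\mathbb T\times_{\mathbb S}(\mathfrak s^\perp\times Z_0\times Z)$. Here $Z_0$ and $Z$ are the fixed and the moving part of the symplectic slice, and $I=I(x_0)+y+q(z)L$. Take the coordinates $[\exp\vartheta,y,z_0,z]$ with $\vartheta\in\mathfrak s^\perp$, and apply~\eqref{eq:twist}. We have $e=2n-3\geq1$, and $Z\ne0$ by generic freeness.
\end{proof}

\begin{Lemma}\label{lem:average}
Let $P$ be a differential or bi-differential operator over $\mathcal U$. If $NP$ has order at most $j$, then so does $P-\av P$. If $NP=0$, then $P=\av P$.
\end{Lemma}

\begin{proof}
Otherwise the principal symbol of $P-\av P$ is a non-zero $T$-invariant tensor field with average zero. Consider its Fourier component for a character $\chi\ne1$ of $\mathbb T$. The map $\exp(-I(x))\circ T$ fixes the point $x$, and its derivative there is unipotent. So $T$-invariance forces the component to vanish at $x$ unless $\chi(\exp I(x))=1$. Since $I$ is a submersion on a dense set, the component vanishes identically, a contradiction.
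\end{proof}

Near $x_0$ we trivialise $\Lq$ by radial parallel transport. The circle and the linear factor of $T_0$ then act by substitution. On $Z$ the connection form is a multiple of $\iota_\Eu\omega$, which $T_0$ changes by a multiple of $d(q^2)$. So the factor of $T_0$ on $Z$ acts by substitution and multiplication by $e^{\beta q^2}$, for a constant $\beta$. This is the situation of the Appendix, whose weight filtration $\mathcal V^w$ we now use. On $\mathbb T$-invariant objects $T$ and $T_0$ agree, and for germs at $x_0$ we write $N=T_{0*}-1$.

Let $\nabla^0$ be the flat connection of the coordinates, and write $\av{\nabla^{\mathrm{LC}}}=\nabla^0+S$. Then
\begin{equation}\label{eq:U2}
\sigma_3\av{U_2}=c_0(C+NS)\,,\qquad\text{where}\quad C=N\nabla^0\,.
\end{equation}
The symbol $C$ is circle-invariant and involves only the factor $Z$. Its term of lowest weight is $C_{-2}=-\mathcal L_\Xi\nabla^0$, of weight $-2$. This term is a non-zero multiple of the third derivative of $q^2$, so $C_{-2}\neq0$.

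\subsection{General differential operators}

\begin{proof}[Proof of Theorem~\ref{thm:no}]
Suppose that the first two steps have a $T$-invariant solution for every $T$-invariant operator. Write $\vartheta,y$ for $\vartheta_1,y_1$. The fields $\Xi$ and $\partial_\vartheta$ are $T$-invariant, while
\[
T_*\Eu=\Eu+2\Xi\,,\qquad T_*\partial_y=\partial_y+\partial_\vartheta\,.
\]
Let $\chi$ be a $\mathbb T$-invariant cut-off function, equal to $1$ near $\mathbb Tx_0$ and compactly supported in the neighbourhood of Lemma~\ref{lem:model}(d). Then
\[
D=\chi\,\bigl(\nabla_\Eu\nabla_\vartheta-2\nabla_\Xi\nabla_y\bigr)\in\mathrm D_k
\]
is invariant under $T$ and $\mathbb T$. Let $P_1,P_2$ be an invariant solution for $D$.

\emph{Step 1: we may assume that $P_1$ has order at most $1$ near the orbit.} By~\eqref{eq:cocycle} and Lemma~\ref{lem:average}, $P_1-\av{P_1}$ has order at most $1$. Put $u=\av{U_1}$. The functions $u$, $\Eu u$ and $\partial_yu$ are $\mathbb T$-invariant, so
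\[
N\av{P_1}=[D,u]=\chi\bigl((\Eu u)\nabla_\vartheta-2(\partial_yu)\nabla_\Xi\bigr)
=N\Bigl(\chi\bigl((\Eu u)\nabla_y-(\partial_yu)\nabla_\Eu\bigr)\Bigr).
\]
Hence, over $\mathcal U$, the operator $P_1(\sigma_0)$ is the sum of a first-order operator and a $T$-invariant operator $Q$. By our assumption, $\chi Q$ has an invariant solution. Multiply it by $s^{-1}$ and subtract it from the solution for $D$. The new $P_1$ has order at most $1$ near the orbit at $\sigma_0$, and hence at every $\sigma$, since $\dT P_1=-[\nu,D]$.

\emph{Step 2: reduction to the slice $Z$.} The integral in~\eqref{eq:cocycle} is now a function. By~\eqref{eq:U2}, the operator $N\av{P_2}$ has order at most $4$, with symbol $-c_0\{C+NS,\sigma_2(D)\}$. Add to $\av{P_2}$ a circle-invariant operator with symbol $c_0\{S,\sigma_2(D)\}$, and divide by $-c_0$. We obtain a circle-invariant germ $P$, of unknown order, such that $NP$ has order at most $4$ and
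\[
\sigma_4(NP)=\{C,\Eu\}\,\partial_\vartheta-2\{C,\Xi\}\,\partial_y\,.
\]

Expand $P$ as a polynomial in the coordinate derivatives along $\R^{2e}\times Z_0$. Let $P_\vartheta$ and $P_y$ be the coefficients of the monomials $\partial_\vartheta$ and $\partial_y$, evaluated at the origin of that factor. They are germs of operators on $Z$. As $T_0$ acts linearly on $\R^{2e}\times Z_0$, the corresponding coefficients of $NP$ are
\[
Q_\vartheta=NP_\vartheta+T_{0*}P_y\,,\qquad Q_y=NP_y\,.
\]
These have order at most $3$, with symbols $\{C,\Eu\}$ and $-2\{C,\Xi\}$. Eliminating $P_y$, we find that $N^2P_\vartheta=NQ_\vartheta-T_{0*}Q_y$ has order at most $3$, and
\begin{equation}\label{eq:final}
\sigma_3(N^2P_\vartheta)=N\{C,\Eu\}+2T_{0*}\{C,\Xi\}\,.
\end{equation}

\emph{Step 3: the contradiction.} Lemma~\ref{lem:weights}(b), with $j=2$ and $r=3$, gives $P_\vartheta\in\mathcal V^{-3}$. Hence $N^2P_\vartheta\in\mathcal V^1$. But $\{C_{-2},\Eu\}=2C_{-2}$, so the part of weight $0$ of~\eqref{eq:final} is
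\[
-\{\Xi,2C_{-2}\}+2\{C_{-2},\Xi\}=-4\{\Xi,C_{-2}\}\,.
\]
This is non-zero by Lemma~\ref{lem:weights}(a), which proves the first assertion.

For the second, every subgroup of finite index contains an element $T$ of our form, and an invariant trivialisation sends $T$-invariant operators to $T$-invariant solutions.
\end{proof}

\subsection{Curve operators}

\begin{proof}[Proof of Theorem~\ref{thm:nocurve}]
The change of gauge preserves the class of solutions in the statement. So we have bi-differential operators $P_l(f)\psi$, of order at most $l$ in $\psi$, with $P_l(T\sigma)=T_*P_l(\sigma)$. Since $[\nu,f]=0$, the operator $P_1$ is independent of $\sigma$. It is thus $T$-invariant, and $\mathbb T$-invariant by Lemma~\ref{lem:average}. Integrating and averaging the second equation gives
\[
\bigl(N\av{P_2}\bigr)(f)=-[\av{U_2},f]-K(f)\,,\qquad K(f)=[\av{U_1},P_1(f)]\,.
\]
Here $K$ is a differential operator on functions, invariant under $T$ and $\mathbb T$.

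Restrict this identity to $Z$, by applying it to $f$ and $\psi$ which depend on $z$ alone and evaluating at the origin of $\R^{2e}\times Z_0$. This operation commutes with $T_{0*}$. Lemma~\ref{lem:weights}(b), with $j=1$ and $r=0$, gives $K\in\mathcal V^0$. For $\psi=\varphi(q)$, the chain rule gives
\[
\av{P_2}(f)\psi=\sum_{i=0}^2B_i(f)\,\varphi^{(i)}(q)\,,\qquad
-[\av{U_2},f]\psi=\sum_{i=0}^2Q_i(f)\,\varphi^{(i)}(q)\,,
\]
with circle-invariant operators $B_i$ and $Q_i$, the latter of order at most $3-i$. Conjugation by $e^{\beta q^2}$ replaces $\partial_q$ by $\partial_q-2\beta q$. Comparing coefficients, we find
\begin{align*}
NB_2&=Q_2\,,\\
NB_1&=Q_1+4\beta q\,T_{0*}B_2\,,\\
NB_0&=Q_0-K+2\beta q\,T_{0*}B_1+(2\beta-4\beta^2q^2)\,T_{0*}B_2\,.
\end{align*}
Apply Lemma~\ref{lem:weights}(b) to these in turn, with $j=1$ and $r=1,2,3$. It gives $B_2\in\mathcal V^{-1}$, then $B_1\in\mathcal V^{-2}$, and then $B_0\in\mathcal V^{-3}$. The last equation now forces $Q_0\in\mathcal V^{-1}$. But by~\eqref{eq:U2} the part of weight $-2$ of $\sigma_3(Q_0)$ is $-c_0C_{-2}\neq0$, since the restriction of $NS$ has weights at least $-1$.
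\end{proof}

\appendix

\section{Weights of differential operators}

Let $Z$ be a symplectic vector space with a linear symplectic circle action fixing only $0$, generated by $L$. Let $q$ be a non-zero multiple of its quadratic Hamiltonian, which is non-degenerate. Put $\Xi=qL$, and let $T_0$ be its time-one flow. We let $T_0$ act on germs of differential operators at $0$ by push-forward, followed by conjugation by $e^{\beta q^2}$ for a constant $\beta$, possibly zero. As before, $N=T_{0*}-1$.

Give $z^\alpha\partial^{\alpha'}$ the weight $|\alpha|-|\alpha'|$, and likewise for symbols. Let $\mathcal V^w$ consist of the germs whose Taylor series contain only weights at least $w$. An operator of order at most $r$ lies in $\mathcal V^{-r}$. Since $\Xi$ has weight $2$ and $q^2$ has weight $4$, the map $N$ sends $\mathcal V^w$ to $\mathcal V^{w+2}$, and it acts on the lowest term as $-[\Xi,\cdot\,]$.

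\begin{Lemma}\label{lem:weights}
Let $j\geq1$.
\begin{enumerate}
\item[\textup{(a)}] The $j$-th power of $\{\Xi,\cdot\}$ is injective on circle-invariant polynomial symbols of weight at most $-j$.
\item[\textup{(b)}] Let $r\geq j-1$, and let $P$ be a circle-invariant germ of any finite order. If $N^jP$ is the sum of an operator of order at most $r$ and an element of $\mathcal V^{2j-r}$, then $P\in\mathcal V^{-r}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Regard symbols as polynomials in $(z,\pi)\in Z\times Z^*$. On the circle-invariant ones,
\[
\{\Xi,\cdot\}=-\pi(Lz)\,\mathsf e\,,\qquad\text{where}\quad\mathsf e=\sum_i\frac{\partial q}{\partial z_i}\frac{\partial}{\partial\pi_i}\,.
\]
The two factors commute, because $Lq=0$. The $\partial q/\partial z_i$ are linear coordinates on $Z$. So $\mathsf e$ is the raising operator of an $\mathfrak{sl}_2$-action on the polynomials of each total degree, whose Cartan element acts by the weight. In a finite-dimensional representation, $\mathsf e^j$ is injective in weights at most $-j$. This proves (a).

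For (b), suppose that the lowest term $P_w$ of $P$ has weight $w\leq-r-1$. Then its order is at least $r+1$. The term of weight $w+2j<2j-r$ in $N^jP$ is $(-\ad_\Xi)^jP_w$, which by assumption has order at most $r$. So the $j$-th power of $\{\Xi,\cdot\}$ annihilates the principal symbol of $P_w$. As $w\leq-j$, this contradicts (a).
\end{proof}

\end{document}
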